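\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\Large\bf Sharp Limits On Extracting Gravitational Energy From The Homogeneous Isotropic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A test device is placed in a flat Friedmann universe containing a fluid with equation of state parameter $-1<w\le1$ and a cosmological constant $\Lambda\ge0$. The device may have any size and structure, provided that its stress-energy tensor is conserved and obeys the dominant energy condition. It is shown that an unlimited multiple of the invested energy can be returned to a comoving observer if and only if $\Lambda=0$ and $w<1/9$. If the strong energy condition is also imposed, the threshold is $w<0$. For a device confined to a small radius $\ell$, the optimal gain is found to leading order for every $w$. In a universe of dust and $\Lambda$, the largest fractional gain over the entire future is $\Omega_m(H_0\ell/c)^2/60$. The general bound previously available was of first order in $H_0\ell/c$ and required the device to stay within a fixed radius.
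\end{abstract}

\noindent Keyword(s): gravitational energy; Friedmann universe; energy conditions; extended bodies

\noindent PACS number(s): 04.20.Cv, 98.80.Jk

\vspace{1cm}

It was proposed by Jeong \cite{J1}, on the basis of an earlier study of the center of mass of a spinning hemisphere \cite{J2}, that such a rotor feels a steady thrust along its axis, and that a wheel carrying four rotors can draw unlimited energy from a homogeneous isotropic universe. The thrust does not exist. The centrifugal force on each mass element is perpendicular to the axis wherever the center of mass may lie, and it will be seen below that the symmetries of the universe exclude both a net thrust and a net torque. The underlying question remains, because an expanding universe has no time translation symmetry. It is answered here for an arbitrary test device in the flat models with one fluid and a cosmological constant.

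Mining the universe was considered by Davies \cite{D}, who examined the radiation of the de Sitter horizon, and by Harrison \cite{Ha}, who attached strings to receding bodies. Cables and elastic rods have since been treated relativistically \cite{M,CNS}, and Brown \cite{B} has used an energy condition to limit the apparatus that can mine a black hole. Harte \cite{H} showed in the quadrupole approximation that a body in a flat Friedmann universe can change its mass by an amount of second order in its size, through its mass and stress quadrupoles. He did not determine what the energy conditions allow these moments to achieve. The closest general result is due to Avelino and Pinto \cite{AP}. For any Hubble rate $H(t)$, and a system obeying the dominant energy condition and confined to a fixed radius $\ell$ with $|H|\ell\le\eta<1$, they bound the total energy by
\be\label{AP}
\frac{\mathcal E(t_0)}{1-\eta}\exp\Big(\frac{\ell}{1-\eta}\int_{t_0}^t|\dot H|\,dt\Big).
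\ee
Here $\mathcal E$ is the energy associated with the Kodama vector \cite{K}, which reduces to the ordinary energy for a small system. In the models considered here, we remove the confinement, find exactly when the yield is bounded, and replace the first order estimate (\ref{AP}) by the optimal second order one. The upper bounds use the standard method of contracting the stress-energy tensor with a causal vector field \cite{HE}. The new ingredients are the choice of the vector fields and the construction of devices that match the bounds.

Let $ds^2=-dt^2+a(t)^2d\mathbf q^2$, with $c=1$ and $H=\dot a/a>0$. The cosmic fluid has positive density and a constant ratio $w$ of pressure to density, with $-1<w\le1$, and $\Lambda\ge0$. In the notation
\[
h=-\dot H,\qquad \epsilon=\tfrac32(1+w),\qquad \kappa=1+3w=2\epsilon-2,
\]
the Friedmann equations give
\be\label{bg}
h=\epsilon\,(H^2-\Lambda/3)>0,\qquad \dot h=-(\kappa+2)Hh .
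\ee
We use the physical position $\bx=a\mathbf q$, with $r=|\bx|$, and write $H_0=H(t_0)$.

By a \emph{device} we mean a smooth symmetric tensor $T^{ab}$ on $t_0\le t\le t_1$, with compact spatial support, that is conserved and obeys the dominant energy condition. It includes all fuel, tethers, anchor masses, exhaust and batteries. It interacts with the cosmic fluid only through the metric, and its own gravity is neglected. Let $\rho$, $\bj$ and $S$ be its energy density, momentum density and stress in the comoving orthonormal frame. Conservation reads
\be\label{cons}
\partial_t\rho+\nabla\!\cdot(\bj+H\bx\rho)=-H\tr S,\qquad
\partial_t\bj+\nabla\!\cdot(S+H\bx\otimes\bj)=-H\bj ,
\ee
and the dominant energy condition reads
\be\label{dec}
\rho+\bj\cdot(\bn+\bn')+\bn\cdot S\bn'\ge0\qquad\text{for all }|\bn|,|\bn'|\le1 .
\ee
Write $j_r=\bj\cdot\hat\bx$, $p_r=\hat\bx\cdot S\hat\bx$ and $p_t=(\tr S-p_r)/2$. No symmetry of the device is assumed. By (\ref{dec}), none of $|j_r|$, $|p_r|$, $|p_t|$ exceeds $\rho$. The strong energy condition, when imposed in addition, gives $\rho+\tr S\ge0$.

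Fix a ball $r\le r_0$ with $z_0=H_0r_0<1$. The device is contained in this ball at $t_0$, with total energy $M_0=\int\rho\,d^3x>0$, and may then unfold in any way. Its \emph{yield} $Y$ is the energy $\int\rho\,d^3x$ found in the same ball at $t_1$. The \emph{gain} $\cG$ is the supremum of $Y/M_0$ over all devices and all $t_1$. Unlimited extraction means $\cG=\infty$.

For a function $\alpha$ and a spatial vector field $\bb$, put $e=\alpha\rho+\bb\cdot\bj$ and $D=\partial_t+H\bx\cdot\nabla$. Equations (\ref{cons}) give
\be\label{mult}
\begin{gathered}
\partial_te+\nabla\!\cdot(\alpha\bj+S\bb+H\bx e)=q,\\
q=\rho\,D\alpha+\bj\cdot(\nabla\alpha+D\bb-H\bb)+S:\nabla\bb-H\alpha\tr S .
\end{gathered}
\ee
If $\alpha=0$ and $\bb=a\bn$ or $\bb=\bn\times\bx$, with $\bn$ constant, then $q=0$. Hence $a\int\bj\,d^3x$ and $\int\bx\times\bj\,d^3x$ are constant, as is well known \cite{H}. This excludes the thrust and the torque required in \cite{J1}.

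From now on $\bb=\beta\hat\bx$, and $\alpha,\beta$ depend only on $t$ and $r$. Then
\be\label{q}
q=\rho\,D\alpha+j_r(\partial_r\alpha+D\beta-H\beta)+p_r(\partial_r\beta-H\alpha)+2p_t(\beta/r-H\alpha).
\ee
The causal past of the final ball is the region $r\le r_c(t)$, where $\dot r_c=Hr_c-1$ and $r_c(t_1)=r_0$. The outward flux of $e$ through its moving boundary is $\alpha(\rho+j_r)+\beta(j_r+p_r)$. If $0\le\beta\le\alpha$, this is nonnegative by (\ref{dec}) with $\bn=\hat\bx$ and $\bn'=(\beta/\alpha)\hat\bx$. Also $(\alpha-\beta)\rho\le e\le(\alpha+\beta)\rho$. Therefore, if $0\le\beta\le\alpha$ and $q\le k(t)e$ throughout this region, integration of (\ref{mult}) gives
\be\label{comp}
\frac Y{M_0}\le\frac{\max_{r\le r_0}(\alpha+\beta)|_{t_0}}{\min_{r\le r_0}(\alpha-\beta)|_{t_1}}\,\exp\int_{t_0}^{t_1}k\,dt .
\ee
There are three cases in which this bounds the gain with no restriction on size.

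In the first case, $w\ge0$ and the device also obeys the strong energy condition. Take $\alpha=1+hr^2/2$ and $\beta=Hr$. The coefficient of $j_r$ vanishes, and (\ref{bg}) gives
\be\label{basic}
q=-\tfrac12Hh\,r^2\,(\kappa\rho+\tr S).
\ee
The integrated form of this identity also follows by combining Eqs.\ (39) and (51) of \cite{AP}, and it is an exact counterpart of the mass formula of \cite{H}. Since $\kappa\ge1$, we have $q\le0$. To check that $\beta\le\alpha$, differentiate along an ingoing light ray $\dot r=Hr-1$:
\[
\frac d{dt}\,\frac{\alpha-\beta}a=-\frac{(\kappa+1)Hhr^2}{2a}\le0 .
\]
Every such ray in the region ends on $r=0$ or in the final ball, where $\alpha-\beta\ge1-z_0>0$. So $\alpha-\beta$ is positive at all earlier times, and
\be\label{sec}
\cG\le\frac{1+z_0+\epsilon z_0^2/2}{1-z_0}\qquad(w\ge0,\ \text{strong energy condition}).
\ee
Apart from $H>0$, only $h\ge0$ and $\dot h\le-3Hh$ were used to obtain $q\le0$ and $\beta\le\alpha$. The argument therefore also covers mixtures of dust, radiation and $\Lambda$.

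In the second case, $\Lambda=0$ and $w\ge1/9$, and only (\ref{dec}) is assumed. Put $z=Hr$, so that $Dz=-\kappa Hz/2$. Take $\beta=B(z)$ and $\alpha=B'(z)$, where
\[
B(z)=\sum_{n\ge0}b_nz^{2n+1},\qquad b_0=1,\qquad
b_{n+1}=\frac{1+\kappa(2n+1)/2}{(2n+2)(2n+3)}\,b_n .
\]
This entire function has positive coefficients and solves $B''=B+\kappa zB'/2$. The coefficients of $p_r$ and $j_r$ in (\ref{q}) both vanish. Using $p_t\ge-\rho$,
\[
q=-H\sum_{n\ge1}2n\,b_nz^{2n}\Big[\frac\kappa2(2n+1)\rho+2p_t\Big]
\le-H\rho\Big(\frac{3\kappa}2-2\Big)\sum_{n\ge1}2n\,b_nz^{2n}.
\]
This is nonpositive because $w\ge1/9$ means $\kappa\ge4/3$. Moreover $[e^z(B'-B)]'=\kappa ze^zB'/2\ge0$, so that $\alpha-\beta\ge e^{-z}$ everywhere. Hence
\be\label{ninth}
\cG\le e^{z_0}\big[B'(z_0)+B(z_0)\big]\qquad(\Lambda=0,\ w\ge1/9).
\ee
The right sides of (\ref{sec}) and (\ref{ninth}) tend to $1$ as $r_0\to0$. In these two cases a device that starts from a point cannot make any profit.

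In the third case, $\Lambda>0$ and $w$ is arbitrary. Let $L=\sqrt{3/\Lambda}$, so that $HL>1$ and $r_0<L$. An ingoing ray at $r\ge L$ never returns to $r<L$, so $r_c<L$. The difficulty is that the weight $\alpha-\beta$ of ingoing radiation becomes small near the horizon. We therefore separate this radiation from the rest by writing
\[
U=\tfrac14(\rho+p_r-2j_r),\qquad V=\tfrac14(\rho+p_r+2j_r),\qquad W=\tfrac12(\rho-p_r).
\]
All three are nonnegative by (\ref{dec}), and $\rho=U+V+W$, $j_r=V-U$, $p_r=U+V-W$. Apply (\ref{dec}) with $\bn=\bn'=\frac35\hat\bx+\frac45\mathbf e$ and average over the unit vectors $\mathbf e\perp\hat\bx$. This gives $p_t\ge-(U/4+4V+W)$, and so
\[
-\tr S\le-\tfrac12U+7V+3W .
\]
Now take $\beta=Hr$ and $\alpha=1+\mu(t)$, with $\mu=HL-1+2hL^2$. For $r\le L$ we have $\beta\le\alpha$, and hence $e=(\alpha-\beta)U+(\alpha+\beta)V+\alpha W\ge V+W$. Since $\dot\mu\le0$ and $hr\le H\mu/2$,
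\[
q=\dot\mu\rho+hr(U-V)-H\mu\tr S\le7H\mu\,(V+W)\le7H\mu\,e .
\]
By (\ref{bg}), $H(HL-1)\le Lh/\epsilon$. Therefore $\int_{t_0}^\infty H\mu\,dt\le(H_0L-1)/\epsilon+H_0^2L^2-1$, and
\be\label{lam}
\cG\le\frac{1+\mu(t_0)+z_0}{1-z_0}\exp\Big[\frac{7(H_0L-1)}\epsilon+7(H_0^2L^2-1)\Big]<\infty\qquad(\Lambda>0).
\ee

To find the optimal bound for a small device, suppose next that it stays within $r\le\ell$. The radius $\ell$ may depend on time, provided that $|\dot\ell|\le\epsilon H\ell$. For $w<1/9$ let $s_1\in(0,1)$ and $\lambda$ be defined by
\be\label{s1}
(2-\kappa)(16s_1-3s_1^2)=5(4-3\kappa),\qquad \lambda=\tfrac35(2-\kappa)s_1^2 .
\ee
The root exists and is unique, because $5(4-3\kappa)/(2-\kappa)$ lies between $0$ and $25/2$ for $-2<\kappa<4/3$, while $16s-3s^2$ increases from $0$ to $13$ on $[0,1]$. For $w\ge1/9$ put $\lambda=0$. Explicitly,
\be\label{lambda}
\lambda=\tfrac1{15}\big(8\sqrt{1-3w}-\sqrt{49-57w}\,\big)^2\qquad(-1<w<1/9),
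\ee
so that dust has $s_1=1/3$ and $\lambda=1/15$.

We need a $C^1$ function $y$ on $[0,1]$ such that
\be\label{dual}
|(sy)'-2s^2|+2|y|\le\lambda+\kappa s^2 .
\ee
For $w\ge1/9$ take $y=2s^2/3$. For $w<1/9$ take
\[
y=\begin{cases}(2-\kappa)(s^2-s_1^2)/5,&0\le s\le s_1,\\
(2-\kappa)(s-s_1)(s-3s_1/5),&s_1\le s\le1.\end{cases}
\]
Put $g=\lambda+\kappa s^2-2|y|$. Substitution gives $(sy)'-2s^2=-g$ on both intervals, so it is enough to show that $g\ge0$. We have $g(0)=\lambda/3>0$, $g(s_1)=2(3+\kappa)s_1^2/5>0$, and $g(1)=0$ by (\ref{s1}). On the first interval $g$ is affine in $s^2$. On the second it is a quadratic in $s$ with leading coefficient $3\kappa-4<0$, and is thus concave. This proves (\ref{dual}).

With $s=r/\ell$ and $b(s)=s(y-s^2)$, choose
\[
\alpha=1+\tfrac12hr^2,\qquad \beta=Hr-\tfrac12Hh\ell^3b(s).
\]
Equations (\ref{q}) and (\ref{basic}) give
\[
q=-\tfrac12Hh\ell^2\Big[\kappa s^2\rho+\big((sy)'-2s^2\big)p_r+2yp_t\Big]-\tfrac12j_r\,(D-H)(Hh\ell^3b).
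\]
By (\ref{dual}), the bracket is at least $-\lambda\rho$. Let $K$ denote constants that depend only on $w$. Since $h\le\epsilon H^2$, $|\dot h|=2\epsilon Hh$ and $Ds=(H-\dot\ell/\ell)s$, the last term is at most $KH^2h\ell^3\rho$. For small $H\ell$ we also have $|\beta|\le KHr$, and therefore $e\ge(1-KHr)\rho\ge\rho/2$. Integration over all space yields
\be\label{rate}
\frac d{dt}\ln\int e\,d^3x\le\tfrac12(\lambda+KH\ell)\,Hh\ell^2 .
\ee
For constant $\ell$, let $\cG(\ell)$ be the gain of devices confined to $r\le\ell$, in the limit $r_0\to0$. The limit exists because the gain is monotone in $r_0$. Using $\int_{t_0}^\infty Hh\,dt=(H_0^2-\Lambda/3)/2$, we obtain
\be\label{upper}
\ln\cG(\ell)\le\tfrac14(\lambda+KH_0\ell)\,(H_0^2-\Lambda/3)\,\ell^2 .
\ee

To show that these constraints cannot be relaxed, consider a static spherical body of unit radius in flat space, with radial coordinate $s$. It has a core, a mantle and a skin:
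\[
\begin{array}{ll}
\rho=p_r=p_t=s_1^{-4},&s<s_1,\\[2pt]
\rho=p_r=-p_t=s^{-4},&s_1<s<1,\\[2pt]
\rho=\sigma\,\delta(s-1),\quad p_t=-\tfrac12\delta(s-1),&\text{on the skin}.
\end{array}
\]
For any $s_1\in(0,1)$, the equilibrium condition $(s^2p_r)'=2sp_t$ holds in the sense of distributions. The dominant energy condition holds if $\sigma\ge1/2$, and the strong one holds as well if $\sigma\ge1$. The quantity that will govern the gain is
\be\label{X}
X=\frac{\int s^4(p_r-\kappa\rho/2)\,ds}{\int s^2\rho\,ds}
=\frac{(2-\kappa)(1-4s_1/5)-\kappa\sigma}{2\,[\,4/(3s_1)-1+\sigma\,]} .
\ee
If $w<1/9$, take $\sigma=1/2$ and $s_1$ from (\ref{s1}). Then $X=\lambda/2>0$. If $w<0$, one may instead take $\sigma=1$ and $s_1$ small. The numerator then approaches $-6w$, so $X>0$ for a body that obeys both energy conditions.

The body can be made smooth with an arbitrarily small change in $X$. Shrink it slightly and convolve its Cartesian components with a narrow, nonnegative, spherically symmetric kernel, so that the support lies in $s<1$. This preserves equilibrium and the energy conditions. Then add a small amount of static dust whose smooth density is positive and nonincreasing for $s<1$ and zero for $s\ge1$. For the resulting body put $N_0=s^2\rho$, $Z_0=s^2p_r$ and $\Theta_0=2s^2p_t=sZ_0'$, normalized by $\int N_0\,ds=1$. With $Q=\int s^2N_0\,ds$ and $P=\int s^2Z_0\,ds$, we have $X=P-\kappa Q/2$. Below, $C$ and the $O$ symbols refer to constants that may depend on this body. The density is bounded above and below on compact subsets of $s<1$ and is nonincreasing near $s=1$, so
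\be\label{edge}
\min\Big(\int_0^sN_0,\ \int_s^1N_0\Big)\le C\,sN_0(s).
\ee

We now turn this body into an exact solution of (\ref{cons}) with a prescribed smooth radius $R(t)>0$. Set $r=Rs$ and $u=(\dot R-HR)s$, and describe a spherical device by
\[
N=Rr^2\rho,\qquad J=Rr^2j_r,\qquad Z=Rr^2(p_r-uj_r),\qquad \Theta=2Rr^2p_t .
\]
With time derivatives taken at fixed $s$, equations (\ref{cons}) become
\be\label{rad}
\dot N+\frac{(J-uN)'}R=-H(Z+uJ+\Theta),\qquad \dot J+HJ+\frac{Z'}R=\frac\Theta r .
\ee
Put
\[
N=m(t)N_0,\qquad J=m(t)(uN_0-HrZ_0),\qquad Z=m(t)Z_0+Z_1 ,
\]
and let the second equation of (\ref{rad}) define $\Theta$. Since $\dot r=u+Hr$, the first equation reduces to
\[
(sZ_1)'=E,\qquad E=-\frac{\dot m}HN_0-\partial_t(rJ).
\]
Its solution $Z_1=s^{-1}\int_0^sE$ vanishes for $s\ge1$ provided that $\int_0^1E\,ds=0$. Now $\int rJ\,ds=m\Delta$, where $\Delta=QR\dot R-(Q+P)HR^2$. The proviso is therefore the ordinary differential equation
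\be\label{ode}
\frac{\dot m}m=-\frac{H\dot\Delta}{1+H\Delta}.
\ee
Its solution gives a conserved tensor supported in $r\le R(t)$, with total energy $4\pi m(t)$. The tensor is smooth at the origin, because $N/s^2$, $J/s^3$, $Z/s^2$ and $(\Theta-2Z)/s^4$ are smooth even functions of $s$.

To verify the energy conditions, suppose that
\[
\nu(t)^2=H^2R^2+\dot R^2+R|\ddot R|
\]
is small. The time derivatives of $R\dot R$ and $HR^2$ are $O(\nu^2)$, and so are $\dot\Delta$, $H\Delta$ and $\dot m/(Hm)$. Using $|Z_0|\le N_0$, we find
\[
|J|\le C\nu mN_0,\qquad |\partial_t(rJ)|+|E|\le C\nu^2mN_0 .
\]
By (\ref{edge}) and $\int_0^1E\,ds=0$, also $|Z_1|\le C\nu^2mN_0$. The same bound holds for
\[
\Theta-m\Theta_0=E-Z_1+\partial_t(rJ)-uJ .
\]
Thus the orthonormal components of the device are $m/R^3$ times those of the static body, up to errors of at most $C\nu$ times the local density. The added dust makes up at least a fixed fraction of that density at every point. It contributes its full density to the left side of (\ref{dec}). It contributes at least half its density to $(T_{ab}-\frac12T^c{}_cg_{ab})n^an^b$, for $n^a=(1,\bn)$ with $|\bn|\le1$. Hence, for $\nu$ below a fixed constant, the device obeys each of the two energy conditions that the static body obeys.

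Let $\Lambda=0$, so that $H=1/(\epsilon t)$, and take $R=\theta/H$ with a small constant $\theta\le z_0$. Then $\Delta=-X\theta R$, and (\ref{ode}) gives exactly
\be\label{grow}
m\propto t^{\gamma},\qquad \gamma=\frac{X\theta^2}{1-X\theta^2}.
\ee
The energy grows without limit whenever $X>0$. To bring it back to the observer, take instead $R=(\theta/H)\,\phi(t/T)$ with $T>t_0$. Here $\phi$ is a fixed smooth positive function with $\phi(\tau)=1$ for $\tau\le1$ and $\phi(\tau)=\tau^{-2}$ for $\tau\ge2$. Then $\nu\le C\theta\phi$ uniformly in $T$, and $R$ eventually falls below $r_0$. After the time $T$, the loss in $\ln m$ is at most $C\int_T^\infty H\nu^2dt\le C\theta^2$. Therefore $Y/M_0\ge e^{-C\theta^2}(T/t_0)^\gamma$, which is unbounded as $T\to\infty$. The two choices of body after (\ref{X}), together with (\ref{sec}), (\ref{ninth}) and (\ref{lam}), prove the following.

\medskip\noindent
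\emph{Unlimited energy can be extracted by devices obeying the dominant energy condition if and only if}
\be\label{main1}
\Lambda=0\quad\text{and}\quad w<1/9 .
\ee
\emph{It can be extracted by devices obeying both the dominant and the strong energy conditions if and only if $\Lambda=0$ and $w<0$.}
\medskip

The rate is also optimal for small $\theta$. With $\Lambda=0$ and $\ell=\theta/H$, inequality (\ref{rate}) bounds the growth exponent by $(\lambda+K\theta)\theta^2/2$. In (\ref{grow}), $X$ can be taken as close to $\lambda/2$ as desired. The best exponent for $w<1/9$ is thus $\lambda\theta^2/2+o(\theta^2)$.

Finally, let $\Lambda\ge0$ be arbitrary and fix $t_1$. Take $R=r_0+(\ell-r_0)\psi(t)$, where $\psi$ is smooth, $0\le\psi\le1$ and $\psi(t_0)=\psi(t_1)=0$. Then $\nu=O(\ell)$ uniformly for $0<r_0<\ell$, with constants that now also depend on $\psi$. Integrating (\ref{ode}) by parts twice and using (\ref{bg}),
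\[
\ln\frac{m(t_1)}{m(t_0)}=X\int_{t_0}^{t_1}HhR^2\,dt-\Big[H\Delta+\tfrac12QhR^2\Big]_{t_0}^{t_1}+O(\ell^4).
\]
The boundary term vanishes as $r_0\to0$, and so
\[
\liminf_{\ell\to0}\ \ell^{-2}\ln\cG(\ell)\ge X\int_{t_0}^{t_1}Hh\,\psi^2dt .
\]
For $w<1/9$, let $\psi$ approach $1$ in the interior, $t_1\to\infty$ and $X\to\lambda/2$. For $w\ge1/9$, take $\psi=0$. In both cases the lower bound meets (\ref{upper}). Write $\Omega=1-\Lambda/(3H_0^2)$ for the density parameter of the fluid, and restore $c$.

\medskip\noindent
\emph{The optimal gain of a device confined to the radius $\ell$, over the entire future of the universe, satisfies}
\be\label{main2}
\ln\cG(\ell)=\Big(\frac{\lambda}4\,\Omega+o(1)\Big)\Big(\frac{H_0\ell}c\Big)^2\qquad(\ell\to0),
\ee
\emph{where $\lambda$ is given by (\ref{lambda}) for $w<1/9$ and is zero otherwise. For dust and a cosmological constant the coefficient is $\Omega/60$.}
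\medskip

For $\Omega=0.3$, $H_0=70\ \mathrm{km\,s^{-1}Mpc^{-1}}$ and $\ell=1$ m, the largest possible profit is about $3\times10^{-55}$ of the invested energy, rest mass included. The estimate (\ref{AP}) allows about $10^{-26}$. By (\ref{sec}), even this profit requires matter that violates the strong energy condition, such as the skin of the body above, which is a domain wall when $\sigma=1/2$.

These results concern test matter in a spatially flat universe. The devices are exact conserved stress-energy tensors, and no particular material is claimed to realize them. Any given finite gain is compatible with the test approximation, since the input can be scaled down, but self-gravity would limit the absolute energy that a fixed ball can hold. The optimal gain at finite $H_0\ell$ has not been determined.

The origin of the extracted energy can be read from (\ref{basic}). The source term is proportional to $h$, so it vanishes in a universe without matter, whatever the value of $\Lambda$. If the stresses were ignored, a profit would require $\kappa<0$, that is, $w<-1/3$. The extension of this range up to $w=1/9$, which includes the dust-filled Einstein--de Sitter universe, comes entirely from the coupling of the stresses of the device to the changing curvature.

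\begin{thebibliography}{99}
\bibitem{J1} E. J. Jeong, Extracting gravitational energy from the homogeneous isotropic universe, arXiv:gr-qc/9605001 (1996).
\bibitem{J2} E. J. Jeong, Anomalous center of mass shift: gravitational dipole moment, arXiv:gr-qc/9604044 (1996).
\bibitem{D} P. C. W. Davies, Phys. Rev. D {\bf 30}, 737 (1984).
\bibitem{Ha} E. R. Harrison, Astrophys. J. {\bf 446}, 63 (1995).
\bibitem{M} C. MacLaurin, Cosmic cable, arXiv:1911.08726 (2019).
\bibitem{CNS} S. Correia, J. Nat\'ario and J. Drumond Silva, Elastic rigid rod in an expanding universe, arXiv:2507.21227 (2025).
\bibitem{B} A. R. Brown, Phys. Rev. Lett. {\bf 111}, 211301 (2013).
\bibitem{H} A. I. Harte, Class. Quantum Grav. {\bf 24}, 5161 (2007), arXiv:0706.2909.
\bibitem{AP} P. P. Avelino and S. R. Pinto, Relativistic tensor virial theorem in FLRW spacetimes, arXiv:2612.04127 (2026), Sec.\ III.
\bibitem{K} H. Kodama, Prog. Theor. Phys. {\bf 63}, 1217 (1980).
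\bibitem{HE} S. W. Hawking and G. F. R. Ellis, The Large Scale Structure of Space-Time (Cambridge University Press, Cambridge, 1973), Sec.\ 4.3.
\end{thebibliography}

\end{document}
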